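\documentclass[amsmath,amssymb,aps,pra,reprint]{revtex4-1}

\newcommand{\Proof}{\noindent\textbf{Proof.}\quad}
\newcommand{\ProofOf}[1]{\medskip\noindent\textbf{Proof of Theorem \ref{#1}.}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Number of measurements a stabilizer code needs to protect its own syndrome}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By measuring redundant stabilizer operators, an $[[n,k,2t+1]]$ stabilizer code can correct any $t$ errors spread over its data qubits and syndrome bits.
The best general construction so far adds about $t\log_2(n-k)$ measurements to the $n-k$ generators.
We prove that $\lfloor t/2\rfloor\log_2(n-k)+O(t)$ additional measurements suffice for every stabilizer code.
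If measurements may depend on earlier outcomes, the logarithm disappears: $10t$ additional measurements always suffice, and $t$ suffice once $n-k\geq 32t^2\log_2(2t)$.
Adaptive extraction also meets the hybrid Hamming bound of every code to within $O(t)$ measurements.
Finally, we prove that nonadaptive extraction that keeps the Calderbank-Shor-Steane form can require $\Omega(t\log(n-k))$ additional measurements.
\end{abstract}

\maketitle

\section{Introduction}
A stabilizer code \cite{Gottesman:1996,Calderbank:1998} learns about errors only through its syndrome, and the devices that read the syndrome are noisy.
Shor's remedy is to repeat the whole set of measurements \cite{Shor:1996}.
Since every measurement takes time and exposes the data to further noise, it matters how much of this repetition is needed.

Fujiwara \cite{Fujiwara:2014} and Ashikhmin, Lai, and Brun \cite{Ashikhmin:2014,Ashikhmin:2020} observed that a few well-chosen products of generators can take the place of repetition.
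The resulting schemes, now called \textit{data-syndrome codes}, are \textit{globally $t$-error-correcting}: they handle any $t$ errors on data qubits and syndrome bits together.
For an arbitrary code with $r=n-k$ generators, Ref.~\cite{Fujiwara:2014} shows that one additional measurement is enough when $t=1$ and that $2\lceil\log_2r\rceil+3$ are enough when $t=2$.
This was extended to $O(t^3\log r)$ for all $t$ in \cite{Fujiwara:2015}.
Guttentag, Nemec, and Brown \cite{Guttentag:2023} lowered the overhead to about $t\log_2r$ by encoding the syndrome in a BCH code, and recent work still reports this as the best known construction \cite{Guttentag:2026}.
Better counts are known for random codes and for special families \cite{Ashikhmin:2020,Nemec:2023}.

Two other lines of work treat the harder setting in which data errors may also arise during extraction.
Delfosse, Reichardt, and Svore \cite{Delfosse:2022} use $O(d\log d)$ random stabilizer operators when the distance $d$ grows polynomially in $n$, and Anker and Marvian \cite{Anker:2025} give explicit short sequences for low-density parity-check and concatenated codes.
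These sequences are shorter than $r$ when a code has many generators for its distance, but they do not give a small additive overhead for all codes.
Adaptive extraction has been used to shorten Shor's procedure as well \cite{Zalka:1997,Delfosse:2020,Tansuwannont:2023}, with general worst-case guarantees that are multiples of $r$.

The purpose of this work is to lower the overhead of global error correction for all stabilizer codes, degenerate or not.
The general constructions above guard all nonzero syndromes equally well.
However, only the syndromes of errors on fewer than $t$ qubits need more than half of that protection, and the distance of the quantum code forces such syndromes to be rare.
This lets us halve the coefficient of $\log_2r$.
With adaptivity, the same scarcity removes the logarithm, so that for each $t$ all but finitely many codes need at most $r+t$ measurements.
We also prove a lower bound for schemes of Calderbank-Shor-Steane (CSS) type, which shows that there the logarithm cannot be removed without adaptivity.

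Section \ref{sec:review} fixes the model and proves the scarcity of light syndromes.
Section \ref{sec:main} contains the upper and lower bounds.
Section \ref{sec:ft} explains what they do and do not imply for fault tolerance, and Section \ref{sec:cr} lists open questions.

\section{Stabilizer codes and their syndromes}\label{sec:review}
Throughout, $t\geq1$ is an integer and the code is an $[[n,k,d]]$ stabilizer code with $k\geq1$ and $d\geq2t+1$. We put
\[r=n-k,\qquad x=r/t.\]
The Singleton bound implies $x\geq2$.
Logarithms are to base $2$.
We write $\binom{m}{\leq j}=\sum_{i=0}^{j}\binom{m}{i}$, which is at most $(em/j)^j$ for $1\leq j\leq m$.

Fix $r$ independent generators, so that each Pauli error has a syndrome $s\in V=\F_2^r$.
Measuring a stabilizer operator evaluates a linear functional at $s$, and every functional arises in this way.
Let $\|s\|$ be the least weight of an error with syndrome $s$, and let
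\[B_w=\{s\in V\mid\|s\|\leq w\}.\]
Two errors of weight at most $t$ have the same effect on the encoded information exactly when their syndromes agree.

As in \cite{Fujiwara:2014,Ashikhmin:2020,Guttentag:2023}, the data error stays constant during extraction, and any outcome may be flipped.
A scheme is \textit{globally $t$-error-correcting} if its outcomes determine $s$ whenever $\|s\|$ plus the number of flipped outcomes is at most $t$.
It is \textit{adaptive} if the operators to be measured may depend on earlier outcomes, in which case we count measurements in the worst case.
Otherwise it is \textit{fixed} and is described by a linear map $G:V\to\F_2^m$.
The following criterion is a form of \cite[Lemma 3]{Fujiwara:2014}.

\begin{lemma}\label{lm:criterion}
A fixed scheme $G$ is globally $t$-error-correcting if and only if $\|s\|+\wt(Gs)\geq2t+1$ for all $s\neq0$.
\end{lemma}
\Proof
If two admissible patterns with syndromes $s_0\neq s_1$ give the same outcomes, then $s=s_0+s_1$ violates the inequality.
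Conversely, suppose that $s\neq0$ violates it.
Divide the factors of a lightest error for $s$ and the nonzero positions of $Gs$ into two groups of at most $t$ items each.
The groups are admissible patterns with equal outcomes and different syndromes.
\qed

The next lemma says that light syndromes are rare. Its statement does not involve $n$, and it needs no assumption on degeneracy.

\begin{lemma}\label{lm:growth}
Let $\theta=9x2^{-x}$. Then $|B_{t-i}|\leq2^r\theta^i$ for $0\leq i\leq t$.
\end{lemma}
\Proof
Pauli operators modulo phases and stabilizer operators form a binary vector space of dimension $n+k$.
It is spanned by single-qubit errors, so we can choose $n$ of them that are linearly independent.
Join two vectors when they differ by one of these $n$ errors.
The resulting graph is a disjoint union of $n$-cubes.
By the edge-isoperimetric inequality for the cube \cite{Harper:1964}, a vertex set $Y$ induces at most $\frac12|Y|\log|Y|$ edges.

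Let $E_w$ be the set of classes of errors of weight at most $w$.
For $w\leq t$ we have $|E_w|=|B_w|$, because $d\geq2t+1$.
Every element of $E_{w-1}$ has all its $n$ neighbors in $E_w$. Hence
\[n|B_{w-1}|\leq|B_w|\log|B_w|\leq r|B_w|.\]
Iterating this, and separately counting errors, we obtain for $1\leq w\leq t$
\[|B_w|\leq2^r(r/n)^{t-w},\qquad|B_w|\leq\binom{3n}{\leq w}\leq(3en/w)^w.\]
Raise these bounds to the powers $w/t$ and $(t-w)/t$ and multiply. The length $n$ cancels, leaving
\[|B_w|\leq2^{xw}\left[(3er/w)^{w/t}\right]^{t-w}\leq2^{xw}(3ex)^{t-w},\]
where we used that $(3er/w)^w$ increases for $w\leq t$.
As $3e<9$, this is the claim for $i=t-w<t$.
For $i=t$ the claim reads $1\leq(9x)^t$.
\qed

The upper bounds below use only Lemmas \ref{lm:criterion} and \ref{lm:growth} and the inequality $x\geq2$.
All three hold as well, with the same proofs, for the syndromes of a classical binary linear code of distance at least $2t+1$.

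\section{Correcting imperfect syndromes with few measurements}\label{sec:main}
\subsection{Global error correction with fixed operators}
By Lemma \ref{lm:criterion}, encoding the syndrome in a classical code of distance $2t$ is always sufficient.
An extended BCH code does this with $(t-1)\log r+O(t)$ redundant bits, slightly fewer than the count in \cite{Guttentag:2023}.
Our first theorem shows that distance $t+1$ is already enough for all large codes. It lowers the coefficient $t-1$ for every $t\geq3$.

\begin{theorem}\label{th:fixed}
Take any $[[n,k,d]]$ stabilizer code with $d\geq2t+1$, and let $r=n-k$.

\textup{(i)} There is a fixed globally $t$-error-correcting scheme with at most
\[r+\min\left\{\lfloor t/2\rfloor\log r,\ t\log(r/t)\right\}+10t\]
stabilizer operators.

\textup{(ii)} If $r\geq32t^2\log(2t)$ and a binary linear $[m,r]$ code of distance at least $t+1$ exists, then $m$ stabilizer operators suffice.
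\end{theorem}

To prove the theorem, we keep the classical code and change the generators to which it is applied.

\begin{lemma}\label{lm:relabel}
Let $C\subseteq\F_2^m$ be a linear code of dimension at least $r$ with $A_j$ words of weight $j$. If
\[\Lambda(C)=2^{-r}\sum_{j=1}^{2t-1}A_j|B_{2t-j}|<1,\]
then there is a fixed globally $t$-error-correcting scheme with $m$ operators.
\end{lemma}
\Proof
Passing to a subcode, assume that $\dim C=r$.
Let $G:V\to C$ be a uniformly random isomorphism.
A word $f\in C$ of weight $j\geq1$ violates Lemma \ref{lm:criterion} only if $j\leq2t-1$ and $G^{-1}f\in B_{2t-j}$.
The latter has probability $(|B_{2t-j}|-1)/(2^r-1)\leq2^{-r}|B_{2t-j}|$.
So the expected number of violations is less than $1$.
\qed

We record two estimates. Put $\eta=2x\theta=18x^22^{-x}$, which is at most $1/2$ for $x\geq13$.
If $x\geq13$ and $m\leq2r$, then $\binom{m}{t+i}\leq(2ex)^t(2x)^i$, and Lemma \ref{lm:growth} gives
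\begin{equation}\label{eq:tail}
2^{-r}\sum_{j=t+1}^{2t-1}\binom{m}{j}|B_{2t-j}|\leq2\eta(2ex)^t.
\end{equation}
Second, $r\geq32t^2\log(2t)$ implies
\begin{equation}\label{eq:large}
4\left(18x(r+1)\right)^{t+1}<2^x.
\end{equation}
Indeed, at $x=32t\log(2t)$ we have $x\leq32t^2$ and $r+1\leq33t^3$, so the logarithm of the left side is at most
\[2+(t+1)(14.3+5\log t)\leq t(30.6+10\log t)<x.\]
The ratio of the right side to the left side increases with $x$ for $x\geq3(t+1)$.

\ProofOf{th:fixed}
In part (i) we construct a random code $C$ of length $m=r+c$ and codimension at most $c$ with $\mathbb{E}[\Lambda(C)]<1$.

First let $C$ be the kernel of a uniformly random $c\times m$ matrix, so that $\mathbb{E}[A_j]=2^{-c}\binom{m}{j}$. Take
\begin{equation}\label{eq:c}
c=\begin{cases}10t&\text{if }x<13,\\ \lfloor t\log(2ex)\rfloor+2&\text{if }x\geq13.\end{cases}
\end{equation}
In the first case $m<23t$ and $\mathbb{E}[\Lambda]\leq2^{-10t}(11.5e)^{2t}<1$.
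In the second case $c\leq t\log x+5t\leq r$.
Bounding $|B_{2t-j}|$ by $2^r$ for $j\leq t$ and using (\ref{eq:tail}) for $j>t$, we get $\mathbb{E}[\Lambda]\leq2^{-c}(1+2\eta)(2ex)^t<1$.
In both cases $c\leq t\log x+9t$, which proves the bound with $t\log(r/t)$.

Now let $h=\lfloor t/2\rfloor$. We show that $c\leq h\log r+10t$ can be achieved.
If $t=1$, the even-weight code has $\Lambda=0$, as in \cite{Fujiwara:2014}.
If $x<13$, use (\ref{eq:c}).
If $x<t$, then $x^2<r<t^2$, so $t\log x\leq h\log r+t$ and (\ref{eq:c}) suffices again.
We may therefore assume that $t\geq2$ and $x\geq\max\{13,t\}$.

Let $Q$ be the power of $2$ with $4r\leq Q<8r$, and take $c=h\log Q+6t+1$. Then
\[c\leq h\log r+8t\leq t(\log x+8)\leq r.\]
We use the standard averaging over Goppa codes \cite[Ch.~12]{MacWilliams:1977}.
Choose distinct $\alpha_1,\dots,\alpha_m\in\F_Q$.
At least $Q^h/(2h)$ monic irreducible polynomials $g\in\F_Q[z]$ of degree $h$ vanish at no $\alpha_i$. Pick one uniformly.
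For $f\in\F_2^m$ let $\sigma_f=\prod_{f_i=1}(z+\alpha_i)$.
The Goppa code $\{f\mid g\text{ divides }\sigma_f'\}$ is linear of codimension at most $h\log Q$.
For $f\neq0$ the derivative $\sigma_f'$ is a nonzero square of degree less than $\wt(f)$, so at most $(\wt(f)-1)/(2h)$ choices of $g$ divide it.
Thus the code has no nonzero word of weight at most $2h$, and it contains a given nonzero word of weight below $2t$ with probability at most $2tQ^{-h}$.

Define $C$ by adding an overall parity check and $6t$ uniformly random checks.
Then $A_j=0$ for $1\leq j\leq2h+1$, and hence for $1\leq j\leq t$.
Since $Q^h\geq(4xt)^{(t-1)/2}$, Inequality (\ref{eq:tail}) gives
\begin{align*}
\mathbb{E}[\Lambda]&\leq2^{-6t}\cdot2t(4xt)^{-(t-1)/2}\cdot2\eta(2ex)^t\\
&=\left[144\,t^{3/2}e^t2^{-6t}\right]\left[x^{5/2}2^{-x}(x/t)^{t/2}\right].
\end{align*}
The first bracket is less than $1$ for $t\geq2$.
Because $(x/t)^{t/2}\leq e^{x/(2e)}\leq2^{0.27x}$, the second is less than $1$ for $x\geq13$.
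This proves (i).

For (ii), we have $x\geq32$, so (\ref{eq:c}) gives a scheme with at most $2r$ operators and we may assume $m\leq2r$.
By (\ref{eq:tail}), the given code has $\Lambda\leq36x^2(2ex)^t2^{-x}$, which is less than $1$ by (\ref{eq:large}).
\qed

\subsection{Adaptive global error correction}\label{subsec:adaptive}
A fixed scheme must prepare for every ambiguity that its generators might leave.
An adaptive scheme has to resolve only the one that occurred, and this costs much less.

\begin{theorem}\label{th:adaptive}
Take any $[[n,k,d]]$ stabilizer code with $d\geq2t+1$.

\textup{(i)} There is an adaptive globally $t$-error-correcting scheme with at most $n-k+10t$ measurements.

\textup{(ii)} If $n-k\geq32t^2\log(2t)$, then $n-k+t$ measurements suffice. The first $n-k$ are a fixed set of independent generators.
\end{theorem}

For $t=1$, the count in (ii) is the $n-k+1$ of \cite{Fujiwara:2014}, which is optimal for perfect codes.
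For $t=2$, it replaces the overhead $2\lceil\log(n-k)\rceil+3$ by $2$.

At any moment, define the \textit{slack} $b(s)$ of $s\in V$ as $t-\|s\|$ minus the number of outcomes so far that disagree with $s$.
Call $s$ a \textit{candidate} if $b(s)\geq0$.
The true syndrome is always a candidate, so extraction may stop when only one is left.
The next lemma controls the candidates that survive a random first stage.
Passing to independent subsets of a list is an idea of Zyablov and Pinsker \cite{Zyablov:1981}.

\begin{lemma}\label{lm:list}
Let $m\geq r$ and $\rho\geq0$ be integers and let $0<\zeta\leq1/4$. Assume that
\[|B_{t-u}|\binom{m}{\leq u}\leq2^m\zeta^u\quad\text{for }1\leq u\leq t\]
and that $2^{m+2}(2\zeta)^{\rho+1}<1$.
Then $m$ fixed measurements that generate the stabilizer, followed by at most $\rho$ adaptive ones, suffice for global $t$-error correction.
\end{lemma}
\Proof
Let $R$ be the maximum of $\sum_{s\in Y}(b(s)+1)$ over affinely independent sets $Y$ of candidates.
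Let $N_j=\{s\mid b(s)\geq j\}$, and let $\operatorname{rk}N_j$ be the largest size of an affinely independent subset of $N_j$.
Nested sets have nested affine bases, so
\[R=\sum_{j\geq0}\operatorname{rk}N_j.\]

We claim that one measurement lowers $R$ whenever two or more candidates remain.
Take two candidates $s_1,s_2$ with the largest slacks $b_1\geq b_2$, and measure a functional on which they differ.
If the outcome agrees with $s_1$, every element of the new $N_{b_2}$ agrees with it, because only $s_1$ could have had slack above $b_2$.
The new $N_{b_2}$ then lies in an affine hyperplane that misses $s_2$, so its rank drops.
If the outcome disagrees with $s_1$, the new $N_{b_1}$ lies in an affine hyperplane that misses $s_1$, so its rank drops.
No $N_j$ grows, which proves the claim.
Two candidates force $R\geq2$.
It is therefore enough to find a first stage after which $R\leq\rho+1$ for every outcome.

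Let $G:V\to\F_2^m$ be a uniformly random injective linear map.
Suppose that an outcome $y$ gives $R\geq\rho+2$, attained by $s_1,\dots,s_L$. Put
\[f_i=y+Gs_i,\qquad u_i=t-\|s_i\|=b(s_i)+\wt(f_i).\]
The $f_i$ are distinct, so at most one is zero and $\sum_iu_i\geq\rho+1$.
Discard the indices with $u_i=0$ and renumber.
We are left with affinely independent $s_i\in B_{t-u_i}$ and vectors $f_i$ of weight at most $u_i$ such that
\[G(s_i+s_1)=f_i+f_1\quad\text{for }2\leq i\leq L.\]
For given $s_i$ and $f_i$, these equations hold with probability at most
\[\prod_{j=0}^{L-2}(2^m-2^j)^{-1}\leq4\cdot2^{-m(L-1)}.\]
For given $u_1,\dots,u_L$ with sum $U$, there are at most $2^{mL}\zeta^U$ choices of the $s_i$ and $f_i$.
There are $2^{U-1}$ sequences of positive integers with sum $U$.
Hence such an outcome $y$ exists with probability at most
\[2^{m+1}\sum_{U\geq\rho+1}(2\zeta)^U\leq2^{m+2}(2\zeta)^{\rho+1}<1,\]
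and some $G$ has the required property.
\qed

\ProofOf{th:adaptive}
For (ii), take $m=r$, $\rho=t$, and $\zeta=(r+1)\theta$.
The first hypothesis of Lemma \ref{lm:list} follows from Lemma \ref{lm:growth} and $\binom{r}{\leq u}\leq(r+1)^u$.
The second is Inequality (\ref{eq:large}), and it also implies $\zeta\leq1/4$.

For (i), if $x<40$, the fixed scheme given by (\ref{eq:c}) has $c\leq10t$.
If $x\geq40$, take $m=r+2t$, $\rho=2t$, and $\zeta=\eta$. Since $m\leq2r$,
\[|B_{t-u}|\binom{m}{\leq u}\leq2^r\eta^u(et/u)^u\leq2^re^t\eta^u\leq2^m\eta^u.\]
Moreover $2\eta\leq2^{-x/2-2}$ for $x\geq40$, so $(2\eta)^{2t+1}<2^{-r-4t}\leq2^{-m-2}$.
Lemma \ref{lm:list} gives a scheme with at most $r+4t$ measurements.
\qed

\subsection{Attaining the hybrid Hamming bound}
A code with many generators for its distance can be served by fewer than $r$ measurements.
The natural benchmark is then the hybrid Hamming bound of \cite{Fujiwara:2014}.
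It becomes valid for degenerate codes if we count syndromes in place of errors.
Let $m_H$ be the least $m$ such that
\[\sum_{s\in B_t}\binom{m}{\leq t-\|s\|}\leq2^m.\]

\begin{theorem}\label{th:hamming}
For any stabilizer code with $d\geq2t+1$, the least number of measurements in an adaptive globally $t$-error-correcting scheme lies between $m_H$ and $m_H+23t$.
\end{theorem}

The proof adapts Berlekamp's volume method for searching with lies \cite{Berlekamp:1968,Spencer:1992} to questions that must be linear.

\medskip
\Proof
Pad a scheme so that it always makes $m$ measurements.
Distinct admissible pairs of a syndrome and a flip pattern give distinct outcome strings, so $m\geq m_H$.

For the upper bound, let $W_q=\sum_s\binom{q}{\leq b(s)}$, summed over the candidates after $m_H-q$ measurements.
If the next functional is $\chi$ and its outcome is $a$, Pascal's rule gives
\[2W_{q-1}=W_q+\sum_s(-1)^{\chi(s)+a}\binom{q-1}{b(s)}.\]
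The square of the last sum does not depend on $a$.
Its average over all $\chi$ is $\sum_s\binom{q-1}{b(s)}^2\leq W_q\binom{q}{\leq t}$.
Choose $\chi$ for which the square is at most the average.
With $w_q=2^{-q}W_q$ and the elementary bound $2^{-q}\binom{q}{\leq j}\leq8^j(9/16)^q$, we obtain
\[\sqrt{w_{q-1}}\leq\sqrt{w_q}+\tfrac12\,8^{t/2}(3/4)^q.\]
Start from $w_{m_H}\leq1$ and stop at $q=4t$.
Since $\sqrt8\,(3/4)^4<1$, we get $\sqrt{w_{4t}}\leq5/2$, so at most $6.25\cdot16^t$ candidates remain.
If $m_H\leq4t$, this is true before any measurement.

There are now fewer than $20\cdot2^{8t}$ pairs of candidates.
A pair differs on at most $2t$ out of $23t$ random functionals with probability at most $8^{2t}(9/16)^{23t}<2^{-13t}$.
Hence there are $23t$ functionals on which every pair differs at least $2t+1$ times.
Measuring them leaves a single candidate.
\qed

\subsection{Cost of keeping the CSS form}\label{subsec:css}
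A scheme for a CSS code \cite{Calderbank:1996,Steane:1996} is of \textit{CSS type} if each measured operator is a product of $X$ operators alone or of $Z$ operators alone.
Suppose that the pure distance is at least $2t+1$, so that every nontrivial error of weight at most $2t$ has nonzero syndrome.
Then the preceding theorems apply to each of the two classical codes.
They give fixed schemes of CSS type with overhead at most $t\log r+20t$.
They also give adaptive ones with overhead at most $20t$, or $2t$ when both classical codes have at least $32t^2\log(2t)$ independent checks.
The difference between the fixed and adaptive bounds is unavoidable.

\begin{theorem}\label{th:lower}
For every $t\geq8$, there are infinitely many CSS codes of pure distance at least $2t+1$ for which every fixed globally $t$-error-correcting scheme of CSS type has at least
\[n-k+\left\lfloor\frac{t+1}{9}\right\rfloor\log(n-k)-O_t(1)\]
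stabilizer operators.
\end{theorem}

The idea is as follows.
A scheme with little redundancy sends many syndromes to words of low weight, and by Lemma \ref{lm:criterion} those syndromes must have $\|s\|$ close to $2t$.
For a Goppa code, such syndromes come from a few ``errors'' located in extension fields.
We show that too few of these locations are available to account for all the low-weight words.

We need two published results.
The first is a special case of a Chebotarev theorem of Bank, Bary-Soroker, and Rosenzweig \cite[Proposition 3.1]{Bank:2015}, after discarding the $O(q)$ zeros of the discriminant.
The second is Kneser's conjecture, proved by Lov\'asz \cite{Lovasz:1978}.

\begin{proposition}\label{prop:cheb}
Let $F\in\F_q[A,B,z]$ be separable of degree $w$ in $z$, with the full symmetric group as its Galois group over $\overline{\F}_q(A,B)$.
Then $F$ splits into $w$ distinct linear factors over $\F_q$ for $q^2/w!+O(q^{3/2})$ values of $(A,B)\in\F_q^2$.
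The implied constant depends only on the total degree of $F$.
\end{proposition}

\begin{proposition}\label{prop:kneser}
Let $v\geq2u$. A coloring of the $u$-subsets of a $v$-set in which disjoint subsets get different colors uses at least $v-2u+2$ colors.
\end{proposition}

Let $K=\F_q$ with $q=2^\mu$.
Let $g\in K[z]$ be monic and irreducible of degree $t\geq2$, with root $\beta\in\F_{q^t}$.
A \textit{formal error} is a monic squarefree $\sigma\in K[z]$ prime to $g$, and its syndrome is $\sigma'(\beta)/\sigma(\beta)\in\F_{q^t}$.
We add formal errors by taking the symmetric difference of their sets of irreducible factors. The syndrome is then additive.
A subset $E\subseteq K$ is identified with $\prod_{\alpha\in E}(z+\alpha)$, and the subsets with syndrome zero form the binary Goppa code $\Gamma$.
Point counting has long been used to bound covering radii \cite{Helleseth:1985}. We need a version that treats each syndrome individually.

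\begin{lemma}\label{lm:goppa}
\textup{(i)} A formal error $\sigma\neq1$ with syndrome zero has degree at least $2t+1$.

\textup{(ii)} Each $a\in\F_{q^t}$ is the syndrome of a unique formal error $D(a)$ of degree at most $t$.

\textup{(iii)} Let $q$ be large enough in terms of $t$.
Then each $a$ is the syndrome of a subset of $K$ of size $2t+3-\deg D(a)$, which can be chosen to avoid any $2t$ given points.
\end{lemma}
\Proof
In (i), $\sigma'$ is a nonzero square divisible by $g$, and hence by $g^2$.

For (ii), the condition $\sigma'(\beta)=a\sigma(\beta)$ imposes $t$ linear equations over $K$, so it has a nonzero solution of degree at most $t$.
If $\sigma(\beta)=0$, then $\sigma$ is a constant multiple of $g$ and $g'(\beta)=0$, which is impossible.
Removing square factors and normalizing gives $D(a)$.
Uniqueness follows from (i).

For (iii), let $\sigma=D(a)$ and $j=\deg\sigma$.
Consider the $K$-linear map $\pi\mapsto(\sigma\pi)'$ from the polynomials of degree at most $2t+1-j$ to the span of $1,z^2,\dots,z^{2t}$.
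Its kernel consists of the products of $\sigma$ with squares and has dimension $t-j+1$.
The image therefore has dimension $t+1$, and some $\pi$ satisfies
\[(\sigma\pi)'=g^2,\qquad\deg\pi=2t+1-j.\]
A common root of $\sigma$ and $\pi$ would be a root of $g$, so they are coprime.
Choose $\gamma\in K$ with $\sigma(\gamma)\neq0$ and put
\[F=(z+\gamma)^2(\pi+B\sigma)+A\sigma.\]
Its degree in $z$ is $w=2t+3-j$, its leading coefficient is constant, and
\begin{equation}\label{eq:wronskian}
(\sigma F)'=(z+\gamma)^2g^2.
\end{equation}

We compute the Galois group over $\overline K(A,B)$ by the usual route through double transitivity and a transposition, as in \cite{Bank:2015}.
The polynomial $F$ is linear in $A$ with coprime coefficients, so it is irreducible.
In particular it has no root in $\overline K$, and (\ref{eq:wronskian}) shows that it is separable.

Adjoin a root $\alpha$. Solving $F(\alpha)=0$ for $A$ shows that the new field is the rational function field $\overline K(\alpha,B)$. Over it,
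\begin{align*}
F&=P+B(z+\alpha)^2\sigma,\\
P&=(z+\gamma)^2\pi+\frac{(\alpha+\gamma)^2\pi(\alpha)}{\sigma(\alpha)}\,\sigma.
\end{align*}
Here $P$ is prime to $\sigma$, and $\alpha$ is a simple root of $P$ because $F$ is separable.
Hence $F/(z+\alpha)$ is linear in $B$ with coprime coefficients and is irreducible.
The group is thus doubly transitive.

Let $\Omega$ be an algebraic closure of $\overline K(B)$.
The argument used for $F$ shows that $\pi+B\sigma$ is separable and has no root in $\overline K$.
So at $A=0$ the polynomial $F$ has the double root $\gamma$ and $w-2$ simple roots.
By Hensel's lemma, $F$ factors over $\Omega[[A]]$ into $w-2$ linear factors and a quadratic.
Since $F(\gamma)=A\sigma(\gamma)$, the quadratic is Eisenstein in $z+\gamma$.
The Galois group therefore contains a transposition, and being doubly transitive it is the full symmetric group.

By Proposition \ref{prop:cheb}, $F$ has $w$ distinct roots in $K$ for $q^2/w!+O_t(q^{3/2})$ pairs $(A,B)$.
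At most $q$ pairs make $F$ vanish at a given point, so for large $q$ some such set of roots avoids the given points.
Evaluating (\ref{eq:wronskian}) at $\beta$ shows that its syndrome $F'(\beta)/F(\beta)$ equals $a$.
\qed

The second lemma is purely combinatorial. We write $\triangle$ for symmetric difference.

\begin{lemma}\label{lm:kneser}
For each $u\geq1$ there is a constant $\kappa_u$ with the following property.
Let $C\subseteq\F_2^m$ be a linear code of codimension $c$, and let $\varphi$ assign a finite set of labels to each $f\in C$ so that

\textup{(a)} $|\varphi(f)|\leq\wt(f)/2+1$,

\textup{(b)} $\varphi(f)\neq\emptyset$ if $0<\wt(f)\leq2u$,

\textup{(c)} $\varphi(f+f')=\varphi(f)\triangle\varphi(f')$ if the weights of $f$, $f'$, and $f+f'$ sum to at most $18u-8$.

\noindent Then $c\geq u\log m-\kappa_u$.
\end{lemma}
\Proof
Otherwise there is a sequence of examples with $2^c/m^u\to0$, and hence $m\to\infty$.
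Put $v=4u-2$, $N=\binom{v}{u}$, and $\varepsilon=1/(6N^2+20uN)$.
For a tuple $T$ of coordinates, with repetitions allowed, let $[T]\in\F_2^m$ be the sum of the corresponding unit vectors.
Call tuples $T,T'$ of the same length \textit{equivalent} if $[T]+[T']\in C$, and then write $\varphi(T,T')=\varphi([T]+[T'])$.

We first color the $u$-tuples.
In each equivalence class fix a tuple $U_0$ and put $\psi(U)=\varphi(U,U_0)$.
Then $|\psi(U)|\leq u+1$, and (c) gives $\varphi(U,U')=\psi(U)\triangle\psi(U')$.
By (b), $\psi(U)$ determines $[U]$ within a class.
Call a label \textit{rare} in a class if it lies in $\psi(U)$ for at most a fraction $\varepsilon$ of the tuples $U$ in that class.
If $\psi(U)$ contains a rare label, choose one as the color of $U$.

In each class at most $(u+1)/\varepsilon$ labels fail to be rare.
So the class has at most $u!\,2^{(u+1)/\varepsilon}$ uncolored tuples with distinct entries.
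There are at most $2^c$ classes, and at most a fraction $u^2/m$ of all tuples have a repeated entry.
Hence the fraction of uncolored $u$-tuples tends to zero.
Note also that a uniform element of a class has any prescribed color with probability at most $\varepsilon$.

Let $T$ be a uniform $v$-tuple, and let $T'$ be uniform among the tuples equivalent to $T$.
The distribution of $(T,T')$ is symmetric.
For a set $I$ of $u$ positions, let $T_I$ be the corresponding subtuple.
Given the class of $T_I$, the other entries of $T$, and $T'$, the tuple $T_I$ is uniform in its class.
Therefore $T_I$ shares a color with $T_J$, for $J$ disjoint from $I$, with probability at most $\varepsilon$.
The same holds for $T_I$ and $T'_J$ with any $J$.

Next draw a new tuple $U$ uniformly from the class of $T_I$, and let $Y$ be $T$ with $T_I$ replaced by $U$.
Since $2u+4v=18u-8$, condition (c) gives
\[\varphi(T,T')=\psi(T_I)\,\triangle\,\psi(U)\,\triangle\,\varphi(Y,T').\]
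The last two sets contain at most $u+v+2=5u$ labels in all, and $T_I$ is still uniform in its class given $Y$ and $T'$.
So $T_I$ has a color outside $\varphi(T,T')$ with probability at most $5u\varepsilon$.
By symmetry, the same bounds hold with $T$ and $T'$ exchanged.

The probability that some subtuple is uncolored or that one of these events occurs is at most $o(1)+(3N^2+10uN)\varepsilon=o(1)+1/2$.
Take a pair $(T,T')$ for which none of this happens.
It gives two colorings as in Proposition \ref{prop:kneser}, whose sets of colors are disjoint and contained in $\varphi(T,T')$.
Thus $|\varphi(T,T')|\geq2(v-2u+2)=4u$.
But (a) gives $|\varphi(T,T')|\leq v+1=4u-1$, a contradiction.
\qed

\ProofOf{th:lower}
Let $q=2^\mu$ be large and index $n=q$ qubits by $K$.
As $Z$-type generators take $t\mu$ binary checks that give the Goppa syndrome.
They are independent by Lemma \ref{lm:goppa}(iii), and they detect all $X$ errors of weight at most $2t$ by Lemma \ref{lm:goppa}(i).

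Let $E\subseteq K$ with $1\leq|E|\leq2t$, and let $\alpha\in E$.
By Lemma \ref{lm:goppa}(iii), some set disjoint from $E$ has the same syndrome as $\{\alpha\}$.
Adding $\alpha$ to it gives a word of $\Gamma$ that meets $E$ in exactly one point.
Hence a random word of $\Gamma$ meets $E$ in an odd number of points with probability $1/2$.
There are at most $q^{2t}$ sets $E$, so some subspace of $\Gamma$ of dimension at most $2t\mu+1$ detects all of them.
Take as the $X$-type stabilizer such a subspace of the least possible dimension $r_X$.
This defines a CSS code of pure distance at least $2t+1$ with
\[n-k=t\mu+r_X\leq3t\mu+1.\]

Consider a fixed globally $t$-error-correcting scheme of CSS type.
By Lemma \ref{lm:criterion}, its $X$-type operators detect all $Z$ errors of weight at most $2t$.
By minimality there are at least $r_X$ of them.
Its $m$ operators of $Z$ type define an $\F_2$-linear map $G:\F_{q^t}\to\F_2^m$.
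Again by Lemma \ref{lm:criterion}, every $E\subseteq K$ with syndrome $a\neq0$ satisfies $|E|+\wt(Ga)\geq2t+1$.
Lemma \ref{lm:goppa}(iii) then gives
\begin{equation}\label{eq:degree}
\deg D(a)\leq\wt(Ga)+2.
\end{equation}
If $a\neq0$ and $\wt(Ga)<t$, then $D(a)$ has a nonlinear irreducible factor.
Otherwise its roots would form a set $E$ with $|E|+\wt(Ga)\leq2\wt(Ga)+2\leq2t$.

In particular, $D(a)$ is an irreducible quadratic for each nonzero $a\in\ker G$.
If $a,a'$ were two such elements, the quadratics $D(a)$, $D(a')$, and $D(a+a')$ would add up to a formal error of degree $6$ with syndrome zero, contrary to Lemma \ref{lm:goppa}(i).
So the image $C$ of $G$ has dimension at least $t\mu-1$.

Choose a linear right inverse $f\mapsto a_f$ of $G$ on $C$.
Let $\varphi(f)$ be the set of nonlinear irreducible factors of $D(a_f)$, and let $u=\lfloor(t+1)/9\rfloor$.
Condition (a) of Lemma \ref{lm:kneser} follows from (\ref{eq:degree}), and (b) holds because $2u<t$.
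In (c), the three formal errors have total degree at most $18u-2\leq2t$ and their syndromes sum to zero, so they cancel by Lemma \ref{lm:goppa}(i).
We conclude that
\[m-(t\mu-1)\geq u\log m-\kappa_u.\]
Since $m\geq t\mu-1$, we have $n-k\leq3m+4$.
The scheme thus has at least $m+r_X\geq n-k+u\log(n-k)-O_t(1)$ operators.
\qed

\section{Implications for fault-tolerant syndrome extraction}\label{sec:ft}
Every measurement above is of a single stabilizer operator and can be carried out with Shor's cat states \cite{Shor:1996}.
The code space is unchanged.
In Theorem \ref{th:adaptive}(ii), classical feedback is needed only for the last $t$ measurements, and their outcomes are allowed to be wrong like any others.

The results concern the data-syndrome model and do not by themselves establish circuit-level fault tolerance.
A data error that appears partway through extraction can alter many later outcomes at once \cite{Fujiwara:2014}, and the sequences of \cite{Delfosse:2022,Delfosse:2020,Anker:2025,Tansuwannont:2023} are designed for that problem.
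Our operators are also chosen probabilistically and may have high weight, whereas \cite{Guttentag:2026} accepts more measurements in order to keep weights low.

\section{Concluding remarks}\label{sec:cr}
For every stabilizer code, the overhead of global $t$-error correction is at most $\lfloor t/2\rfloor\log(n-k)+O(t)$ with fixed operators and $O(t)$ with adaptive ones.
The adaptive optimum of each individual code is determined to within $O(t)$.
For fixed schemes of CSS type on codes of pure distance at least $2t+1$, the worst-case coefficient of $\log(n-k)$ lies between $\lfloor(t+1)/9\rfloor$ and $t$.

We have not proved a logarithmic lower bound for fixed schemes that may mix $X$ and $Z$ operators.
There is, however, an obstacle to improving Theorem \ref{th:fixed}.
If every syndrome of a code satisfies $\|s\|\leq t+1$, Lemma \ref{lm:criterion} forces the image of $G$ to be an $[m,r]$ code of distance at least $t$.
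The classical Hamming bound then gives $m-r\geq\lfloor(t-1)/2\rfloor\log r-O_t(1)$.
For odd $t\geq3$, any coefficient below $\lfloor t/2\rfloor$ would therefore rule out infinite families of such quasi-perfect stabilizer codes, and we do not know whether they exist.
It also remains open whether $n-k+t$ adaptive measurements suffice without a lower bound on $n-k$.

\end{document}
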